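\documentclass[12pt]{article}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\bs{\boldsymbol}

\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.5in}
\begin{center}
{\Large \bf Full amplitude of the decays $\Xi_c \to \Lambda_c \pi$ from lifetimes of heavy hyperons in the limit of large number of colors \\}
\end{center}
\vspace{0.4in}

\begin{abstract}
The lifetimes of the charmed hyperons are known to fix a part of the $S$-wave amplitude of the decay $\Xi_c \to \Lambda_c \pi$, which gives only a lower bound on its rate. It is shown that for a heavy quark and a large number of colors the same lifetimes also fix the dominant $P$-wave amplitude, and that the two contributions to the $S$ wave interfere destructively. The full rate and the decay asymmetry then follow with no model wave functions and no adjustable parameters. The limiting value ${\cal B}(\Xi_c^0 \to \Lambda_c^+ \pi^-) \approx 0.4\%$, uncertain by a factor of two to three, compares with the measured $(0.55 \pm 0.11)\%$. With the measured rate as an input the asymmetry is $\alpha = +0.45 \pm 0.16$. Consequences for $\Xi_c^+ \to \Lambda_c^+ \pi^0$ and $\Omega_c \to \Xi_c \pi$ are also derived.
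\end{abstract}
\end{titlepage}

Weak decays in which a hyperon loses strangeness while its heavy quark $Q$ ($c$ or $b$) survives have been studied since 1992~\cite{Cheng92}. In $\Xi_b \to \Lambda_b \pi$ only the `spectator' process $s \to u \bar u d$ operates, and the pion is emitted in the $S$ wave. In $\Xi_c \to \Lambda_c \pi$ there is also the `non-spectator' scattering $cs \to cd$, which feeds both the $S$ and the $P$ wave. Voloshin~\cite{mv00,mv19} expressed the $S$-wave part of this scattering through the lifetimes of the charmed hyperons. His analysis left open the $P$-wave amplitude and the relative sign of the two $S$-wave terms (see also Ref.~\cite{gr}). Its outcome was therefore a bound, ${\cal B}(\Xi_c^0 \to \Lambda_c^+ \pi^-) > (0.25 \pm 0.15) \times 10^{-3}$. The decay has since been observed~\cite{lhcb20,belle} with a twenty times larger branching fraction, $(5.5 \pm 1.1) \times 10^{-3}$~\cite{pdg}. The excess is attributed to the $P$ wave, enhanced by the nearby $\Sigma_c$ pole~\cite{nwz,gk,cx,clx,ilt}. The weak matrix element in the residue of this pole has been calculated in constituent, bag and covariant quark models, and destructive interference in the $S$ wave was found using the bag and diquark models~\cite{cx,clx}. To my knowledge neither result has been obtained without a model of the baryon.

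The problem involves three matrix elements of the Hamiltonian
\be
H = {\cal G} \int d^3x \, \left \{ c_1 \left [ (\bar d u)(\bar u s) - (\bar c s)(\bar d c) \right ] + c_2 \left [ (\bar d s)(\bar u u) - (\bar d s)(\bar c c) \right ] \right \}~.
\label{hw}
\ee
Each bracket $(\bar q q')$ is a color singlet current $\bar q_L \gamma_\mu q'_L$, and ${\cal G} = 2\sqrt{2} \, G_F \cos \theta_c \sin \theta_c$. The coefficients at the scale $m_c$ are $c_{1,2} = (C_+ \pm C_-)/2$, with $C_+ \approx 0.8$ and $C_- \approx 1.55$. Penguin operators are neglected, as in Ref.~\cite{mv19}. The terms without and with the $c$ quark are denoted as $H_{sp}$ and $H_{ns}$, and the matrix elements are
\be
a_{sp} = \langle \Lambda_c | [I_+, H_{sp}] | \Xi_c^0 \rangle~, \quad
a_{ns} = \langle \Lambda_c | [I_+, H_{ns}] | \Xi_c^0 \rangle~, \quad
w = \langle \Sigma_c^0 | H | \Xi_c^0 \rangle~,
\label{def}
\ee
where $I_+ = \int u^\dagger d$ and the baryon states have unit norm. For $N$ colors the phases of the states are fixed by
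\be
|\Xi_c^0 \rangle = \nu^{-1/2} \, V_- |\Lambda_c \rangle~, \qquad
\langle \Lambda_c | A^i | \Sigma_c^0 \rangle = g \, \sigma^i~, \quad g > 0~,
\label{phases}
\ee
with $V_- = \int s^\dagger u$, $\nu = (N-1)/2$, and $A^i = \int \bar u \gamma^i \gamma_5 d$ taken without the pion pole. In the heavy quark limit $a_{sp}$ is the same for $c$ and $b$ hyperons. In this limit $H_{sp}$ does not contribute to $w$, since it cannot change the spin of the light cloud from 0 to 1.

The result of Refs.~\cite{mv00,mv19}, obtained at leading order of the heavy quark expansion with flavor $SU(3)$ symmetry, reads in these conventions
\be
{a_{ns} \over f_\pi} = {{\cal G} \over 4 f_\pi} \, (c_1 \, y + c_2 \, x) \approx 10^{-7} \, (0.97 \, \Delta_1 + 0.09 \, \Delta_2) \, {\rm ps} \approx 1.9 \times 10^{-7}~.
\label{vol}
\ee
Here $x = -\langle (Q^\dagger Q)(u^\dagger u - s^\dagger s) \rangle_{\Lambda_Q}$ and $y = -\langle (Q_i^\dagger Q_k)(u_k^\dagger u_i - s_k^\dagger s_i) \rangle_{\Lambda_Q}$, with color indices $i,k$, and the values $f_\pi = 130\,$MeV and $m_c = 1.4\,$GeV are assumed. The last number uses the current~\cite{pdg} differences $\Delta_1 = \Gamma(\Xi_c^0) - \Gamma(\Lambda_c) = 1.71\,$ps$^{-1}$ and $\Delta_2 = \Gamma(\Lambda_c) - \Gamma(\Xi_c^+) = 2.73\,$ps$^{-1}$.

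It will be shown here that at large $N$ the two missing pieces are given by
\be
R \equiv - {w \over a_{ns}} \to \sqrt{2}~, \qquad {a_{sp} \over a_{ns}} < 0~.
\label{main}
\ee
The first relation holds because the dominant operator in $H_{ns}$ factorizes in a heavy baryon, with the light baryons playing the role that the vacuum plays for heavy mesons. The second holds because both matrix elements become sums of squares. The expansion in $1/N$ is needed only for these two statements. All masses and couplings, and the magnitudes of $a_{sp}$ and $a_{ns}$, are taken from the data.

Since relative signs matter, it is useful to generate both partial waves by one chiral rotation: $q_L \to \xi q_L$, $q_R \to \xi^\dagger q_R$, with $\xi = \exp(i \Pi/f_\pi)$ and $\Pi_{ud} = \pi^+$. To first order in the pion field the rotation of $H$ gives the vertex $-(i/f_\pi)[I_+,H]$ for emission of a soft $\pi^-$. The rotation of the kinetic term gives the strong vertex $(i/f_\pi)\, \bs p \cdot \bs A$, where $\bs p$ is the pion momentum. Writing the amplitude of $\Xi_c^0 \to \Lambda_c^+ \pi^-$ as $-i(S + P \, \bs \sigma \cdot \hat{\bs p})$, and keeping the $\Sigma_c$ in the second order of perturbation theory, one finds
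\be
S = {a_{sp} + a_{ns} \over f_\pi}~, \quad
P = - {g \, p \over D} \, {w \over f_\pi}~, \quad
D = M_{\Xi_c} - M_{\Sigma_c} + {i \over 2} \, \Gamma_\Sigma~.
\label{sp}
\ee
The rate and the asymmetry, the latter referred to the direction of the $\Lambda_c$, are
\be
\Gamma = \Phi \, (|S|^2 + |P|^2)~, \quad
\alpha = - {2 \, {\rm Re} (S^* P) \over |S|^2 + |P|^2}~, \quad
\Phi = {p \, E_\Lambda \over 2 \pi M}~,
\label{rate}
\ee
where $M$ is the initial mass. Unitarity requires that the width $\Gamma_\Sigma = \Phi \, g^2 p^2/f_\pi^2$ be evaluated at $M = M_{\Xi_c}$. The measured~\cite{pdg} width of the $\Sigma_c^0$, 1.83\,MeV at $p = 89.0\,$MeV, gives $g = 0.54$. At the mass of the $\Xi_c^0$ one then has
\be
p = 115.4\,{\rm MeV}~, \quad \Phi = 17.0\,{\rm MeV}~, \quad D = (16.7 + 2.0\, i)\,{\rm MeV}~, \quad {g \, p \over |D|} = 3.73~.
\label{kin}
\ee
The next smallest denominator in the $P$ wave is $M_{\Xi_c'} - M_{\Lambda_c} \approx 290\,$MeV, so the terms omitted in $P$ are of relative order 6\%.

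The first step toward Eq.(\ref{main}) is to remove the strange quark from the states. Both $\Lambda_c$ and $\Sigma_c^0$ are annihilated by $V_-^\dagger$. In the $SU(3)$ limit Eq.(\ref{phases}) therefore gives, for any operator ${\cal O}$ and any $N$,
\be
\langle B | {\cal O} | \Xi_c^0 \rangle = \nu^{-1/2} \, \langle B | [{\cal O}, V_-] | \Lambda_c \rangle~, \qquad B = \Lambda_c, \, \Sigma_c^0~.
\label{red}
\ee
If ${\cal O}_{fg}$ transforms as $q_f^\dagger q_g$, the relevant commutators are
\be
\big [ [I_+, {\cal O}_{ds}], V_- \big ] = {\cal O}_{uu} - {\cal O}_{ss}~, \qquad [{\cal O}_{ds}, V_-] = {\cal O}_{du}~.
\label{comm}
\ee

The remaining matrix elements involve only nonstrange baryons. The following standard description of these baryons at large $N$ is the input of the derivation.

(i) Color singlet bilinears can be expanded in the meson normal modes around a static classical background~\cite{witten,anw}. A term with $k$ mode operators is of order $N^{1-k/2}$. The background is a hedgehog: it is invariant under the grand spin $\bs J + \bs I$, under parity, and under time reversal combined with reversal of isospin. Its position and orientation are collective coordinates. No particular Lagrangian is assumed.

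(ii) The $\Lambda_Q$ and $\Sigma_Q$ are rotational states of this background carrying one quantum of a bound heavy mode~\cite{ck,jmw,glm}. The light degrees of freedom in this mode have zero grand spin and the parity of the background, and the heavy quark spin is decoupled.

(iii) The heavy quark is bound near the center of the background, whose mass is $O(N)$, by a potential of order one. Their mean square separation is then $O(N^{-1/2})$~\cite{jmw,cc}. That the minimum of the potential is at the center is the usual assumption. It will be used only at one point, indicated below.

The orientation can be specified by two orthonormal spinors $\eta_u$ and $\eta_d$, where $\eta_f$ is the spin state that the hedgehog correlates with the flavor $f$. The vector $\bs n = \eta_d^\dagger \bs \sigma \eta_u$ satisfies $\bs n^* \cdot \bs n = 2$, so that its average over orientations is $\langle n^{i*} n^j \rangle = (2/3) \, \delta^{ij}$. With $\chi$ being the spinor of the heavy quark, the normalized wave functions are
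\be
\Lambda_c: \ \chi~, \qquad \Sigma_c^0: \ {1 \over \sqrt{2}} \, (\bs \sigma_Q \cdot \bs n) \, \chi~.
\label{wf}
\ee
The axial current of the background is $A^i = g_0 \, \eta_u^\dagger \sigma^i \eta_d = g_0 \, n^{i*}$. The constant $g_0$ is positive, since it also determines the nucleon coupling $g_A = 2 g_0/3$. Hence $g = \sqrt{2} \, g_0/3 > 0$, as required in Eq.(\ref{phases}).

At large $N$ one has $c_1 = O(1)$ and $c_2 = O(1/N)$, while the two operators in $H_{ns}$ have matrix elements of the same order. The leading operator is thus $(\bar c q_g)(\bar q_f c)$. After a Fierz transformation its parity even part for a static quark takes the form
\bea
{\cal O}_{fg} &=& {1 \over 4} \left [ (Q_i^\dagger Q_k)(q_{fk}^\dagger q_{gi}) - (Q_i^\dagger \bs \sigma Q_k) \cdot (q_{fk}^\dagger \bs \Sigma \, q_{gi}) \right ] \nonumber \\
&=& - {1 \over 4} \, \big (j_g^{b \lambda} \big )^\dagger \, j_f^{a \lambda'} \left ( \delta_{\lambda \lambda'} \delta_{ab} - \bs \sigma_{\lambda \lambda'} \cdot \bs \Sigma_{ab} \right )~.
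\label{fierz}
\eea
Here $j_f^{a \lambda} = q_{fa}^\dagger Q_\lambda$ is a color singlet, $a,b$ are Dirac indices, $\lambda, \lambda'$ label the heavy spin, and $\bs \Sigma = {\rm diag}(\bs \sigma, \bs \sigma)$. The minus sign comes from reordering the fields. The contraction generated by the reordering is a flavor singlet and drops out of Eq.(\ref{comm}).

The operator $j_f$ removes the heavy quark, so its expansion starts with the term linear in the annihilation operator ${\cal D}_\lambda$ of the heavy mode. For $f = u,d$ this term is
\be
j_f^{a \lambda}(\bs x) = \sqrt{N} \, \big [ \varphi_f(\bs x) \big ]_a^* \, {\cal D}_\lambda~, \qquad
\varphi_f(\bs x) = \begin{pmatrix} \varphi_1(r) \, \eta_f \\ i \, \varphi_2(r) \, (\bs \sigma \cdot \hat{\bs x}) \, \eta_f \end{pmatrix}~,
\label{mode}
\ee
where $\bs x$ is measured from the center of the background. This form is the most general one. Indeed, spin 1/2 and isospin 1/2 can be coupled to zero grand spin only with orbital momentum 0 or 1, and parity assigns the former to the upper and the latter to the lower components. (Large $N$ relations of this type among baryon form factors were derived by Chow~\cite{chow}.) For $f = s$ there is no such term, since the mode carries no strangeness.

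One can now insert a complete set of states between $j^\dagger$ and $j$ in Eq.(\ref{fierz}). The term (\ref{mode}) leaves the background without any quanta, i.e. it produces a nucleon, a $\Delta$, etc., and contributes at order $N$. By (i), each additional meson costs a factor $1/N$. The same suppression applies to all of ${\cal O}_{ss}$. The sum over the light baryons and their momenta is the completeness relation for the orientation and the position, so that the two amplitudes (\ref{mode}) are multiplied at the same $\eta_f$ and $\bs x$. The angular average of $(\bs \sigma \cdot \hat{\bs x}) \, \bs \sigma \, (\bs \sigma \cdot \hat{\bs x})$ is $-\bs \sigma/3$. Thus, between the wave functions (\ref{wf}),
\be
\int d^3x \, {\cal O}_{fg} = - {N Z \over 4} \left ( \delta_{fg} - \kappa \, \bs \sigma_Q \cdot \eta_f^\dagger \bs \sigma \eta_g \right )~,
\label{fact}
\ee
with
\be
Z = \int d^3x \left ( |\varphi_1|^2 + |\varphi_2|^2 \right ) > 0~, \qquad
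\kappa = 1 - {4 \over 3 Z} \int d^3x \, |\varphi_2|^2~.
\label{kappa}
\ee
This is the analog for baryons of the vacuum saturation in heavy mesons~\cite{ns}. The operator enters $H_{ns}$ with the coefficient $-{\cal G} c_1$. The spin dependent term averages to zero over the $\Lambda_c$, while $\langle \Sigma_c^0 | \bs \sigma_Q \cdot \bs n | \Lambda_c \rangle = \sqrt{2}$. The equations (\ref{red}) and (\ref{comm}) then give
\be
a_{ns} = {{\cal G} \, c_1 N Z \over 4 \sqrt{\nu}} > 0~, \qquad w = - \sqrt{2} \, \kappa \, a_{ns}~,
\label{resw}
\ee
up to relative corrections of order $1/N$. The sign of $a_{ns}$ agrees with that found from the lifetimes in Eq.(\ref{vol}). The unknown constant $Z$, which contains the dependence on the normalization scale, cancels in the ratio.

It follows from Eq.(\ref{kappa}) that $-1/3 \le \kappa \le 1$, so that $|R| \le \sqrt{2}$ at $N = \infty$ wherever the heavy quark is located. The assumption (iii) turns this bound into an equality. The spinor $\varphi_f$ is the wave function of the relative motion, of width $N^{-1/4}$, multiplied by a smooth function that varies on the hadronic scale. At the origin the upper component of the latter function is generically nonzero, whereas the lower one has to vanish as $r$ because of the factor $\hat{\bs x}$. Therefore $1 - \kappa = O(\langle r^2 \rangle) = O(N^{-1/2})$, which establishes the first relation in Eq.(\ref{main}). It should be noted that the light quarks have not been treated as nonrelativistic.

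For the spectator operators the commutators in Eq.(\ref{red}) are
\bea
\big [ [I_+, (\bar d u)(\bar u s)], V_- \big ] &=& (\bar u u - \bar d d)(\bar u u - \bar s s) - (\bar s u)(\bar u s)~, \nonumber \\
\big [ [I_+, (\bar d s)(\bar u u)], V_- \big ] &=& (\bar u u - \bar s s)(\bar u u) - (\bar d u)(\bar u d) \nonumber \\
&& - \, (\bar u s)(\bar s u) + (\bar d s)(\bar s d)~.
\label{dc}
\eea
At leading order each current is replaced by its classical value, as is done for light hyperons in soliton models~\cite{bsw}. The currents containing $s$ then vanish, and the others are $(\bar q_f q_g) = \delta_{fg} J^\mu + \tau^a_{gf} J_a^\mu$ with real $J^\mu$ and $J_a^\mu$. Under time reversal combined with reversal of isospin, the spatial components of $J^\mu$ and the time components of $J_a^\mu$ change sign. They are thus zero in the background. The products in Eq.(\ref{dc}) are then expressed through two positive quantities of order $N^2$,
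\be
W_0 = \int d^3x \, (J^0)^2~, \qquad W_1 = \int d^3x \sum_{a,i} (J_a^i)^2~.
\ee
The average over orientations in the $\Lambda_c$ gives $\int J \cdot J = W_0$, $\int J \cdot J_a = 0$ and $\int J_a \cdot J_b = -\delta_{ab} W_1/3$. The first line of Eq.(\ref{dc}) is $2 J_3 \cdot (J + J_3)$ and integrates to $-2W_1/3$. The second is $(J + J_3)^2 - J_1^2 - J_2^2$ and integrates to $W_0 + W_1/3$. As a result
\be
a_{sp} = - {{\cal G} \over \sqrt{\nu}} \left [ {2 \over 3} \, c_1 \, W_1 - c_2 \left ( W_0 + {W_1 \over 3} \right ) \right ] < 0~.
\label{ressp}
\ee
Since $c_1 > 0$ and $c_2 < 0$, each of the two terms is negative for any shape of the background. Together with Eq.(\ref{resw}) this gives the second relation in Eq.(\ref{main}). One also sees that $|a_{sp}|$ exceeds $a_{ns}$ by a factor of order $N$. Thus $S$ is negative and ${\rm Re}\,P$ is positive, so that the asymmetry (\ref{rate}) is positive.

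The magnitude of $a_{sp}$ is provided by the bottom hyperon. The measured~\cite{lhcb23} branching fraction ${\cal B}(\Xi_b^- \to \Lambda_b \pi^-) = (0.89 \pm 0.31)\%$, with $\tau(\Xi_b^-) = 1.58\,$ps and $\Phi = 16.6\,$MeV, corresponds to $|a_{sp}|/f_\pi = (4.7 \pm 0.8) \times 10^{-7}$. This is indeed larger than the non-spectator term (\ref{vol}). The complete amplitude is then
\bea
S &=& {a_{ns} - |a_{sp}| \over f_\pi} \approx -2.8 \times 10^{-7}~, \nonumber \\
P &=& R \, {g \, p \over D} \, {a_{ns} \over f_\pi} \approx 10.0 \times 10^{-7} \, {R \over \sqrt{2}} \, e^{i \delta}~, \qquad \delta \approx -7^\circ~.
\label{full}
\eea
At the limiting value $R = \sqrt{2}$, and with $\tau(\Xi_c^0) = 150.4\,$fs, it gives
\be
{\cal B}(\Xi_c^0 \to \Lambda_c^+ \pi^-) \approx 0.42\%~, \qquad \alpha \approx +0.5~.
\label{num}
\ee
No information on this decay has been used. The rate is about seventeen times the bound of Ref.~\cite{mv19} and is close to the measured $(0.55 \pm 0.11)\%$. Equivalently, the data correspond to $R = 1.63 \pm 0.17$, where only the error in the branching fraction is shown.

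An agreement this close is partly fortuitous, since the corrections at $N=3$ are not small and have not been calculated. The term of order $N^{-1/2}$ in $\kappa$ lowers $R$. The possible size of the $1/N$ terms is illustrated by putting $N-1$ nonrelativistic quarks in one orbital. In the $\Lambda_c$ one then has $\langle u^\dagger u \rangle = \nu$ and $\langle (u^\dagger \bs \sigma d) \cdot (d^\dagger \bs \sigma u) \rangle = 2 \nu (\nu + 2)$. This gives $R^2 = 2(N+3)/(N-1)$, which has the correct limit but equals 6 at $N=3$. Varying $R$ from 1 to $\sqrt{6}$ moves the branching fraction from 0.2\% to 1.2\%, and $\alpha$ stays positive.

A particular $1/N$ correction comes from the operator multiplying $c_2$. It has the form (\ref{fact}) with another normalization, and with $\kappa$ replaced by the ratio $\kappa_0$ of the axial and vector densities at the center of the background. Including it gives
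\be
R = \sqrt{2} \, {c_1 \, y \, \kappa + c_2 \, x \, \kappa_0 \over c_1 \, y + c_2 \, x}~.
\ee
One has $\kappa_0 = 1$ for quarks in any single relativistic $S_{1/2}$ orbital, but the present argument does not fix $\kappa_0$ in general. This matters because the leading order fit of Ref.~\cite{mv19} has $y \ll |x|$. If that pattern is real, the formally subleading term is numerically the larger one. The fit is, however, itself affected by large $1/m_c$ corrections to the charm lifetimes~\cite{liu}. There are also corrections to Eq.(\ref{full}) from $\alpha_s(m_c)$, from the breaking of $SU(3)$, and from the nonzero pion energy. The absolute rate should thus be trusted only within a factor of two to three.

Sharper statements result if $|P|$ is taken from the measured rate and only the signs are taken from the large $N$ limit. The data give $\sqrt{|S|^2 + |P|^2} = (11.9 \pm 1.2) \times 10^{-7}$. Allowing for a 30\% error in Eq.(\ref{vol}), one has $S = -(2.8 \pm 1.0) \times 10^{-7}$, so that
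\be
|P| = (11.6 \pm 1.3) \times 10^{-7}~, \qquad \alpha = +0.45 \pm 0.16~.
\label{alpha}
\ee
Constructive interference would instead give $\alpha \approx -0.9$. A measurement of just the sign of $\alpha$ is therefore a test of Eq.(\ref{main}). The value (\ref{alpha}) agrees with the bag model result $0.46 \pm 0.05$~\cite{clx}, whose smaller error reflects only the variation of the bag radius.

Two related decays are fixed by the same $w$, with no use of the large $N$ limit for its magnitude. The first is $\Xi_c^+ \to \Lambda_c^+ \pi^0$. The $\Delta I = 3/2$ part of $H$ is doubly suppressed in $w$. It belongs to a flavor 27-plet, which does not connect the antitriplet with the sextet, and it is contained in $H_{sp}$. For this decay $p = 116.5\,$MeV and $D = (15.1 + 2.0\,i)\,$MeV. Labeling the two decays by the initial charge, one finds for the $P$-wave rates
\be
{\Gamma_P^{+} \over \Gamma_P^{0}} = {1 \over 2} \, {\Phi_+ \, p_+^2 \over \Phi_0 \, p_0^2} \, {|D_0|^2 \over |D_+|^2} = 0.63 \pm 0.03~,
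\ee
with the error coming from the masses. By Eq.(\ref{alpha}) the $S$ wave makes up only about 6\% of the rate. Allowing for a 30\% violation of the $\Delta I = 1/2$ rule in its amplitude, and using $\tau(\Xi_c^+) = 453\,$fs, one gets
\be
{{\cal B}(\Xi_c^+ \to \Lambda_c^+ \pi^0) \over {\cal B}(\Xi_c^0 \to \Lambda_c^+ \pi^-)} = 1.88 \pm 0.12~.
\ee
The similar ratio found in the bag model~\cite{clx} is thus essentially independent of the model.

The second decay is $\Omega_c \to \Xi_c^+ \pi^-$. Its $S$-wave amplitude is given by the commutator with $I_+$ and has the magnitude $|\langle \Xi_c^0 | H | \Omega_c \rangle|/f_\pi$. The $\Xi_c^0$ is a $U$-spin singlet, the $\Sigma_c^0$ and $\Omega_c$ are the extreme members of a triplet, and $H$ and $H^\dagger$ are components of one triplet operator. Hence $|\langle \Xi_c^0 | H | \Omega_c \rangle| = |w|$ at any $m_c$. The equations (\ref{kin}) and (\ref{alpha}) give $|w|/f_\pi \approx 3.1 \times 10^{-7}$. With $\Phi = 25\,$MeV and $\tau(\Omega_c) = 273\,$fs the $S$ wave alone implies
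\be
{\cal B}(\Omega_c \to \Xi_c^+ \pi^-) > {\cal B}_{\rm min} \approx 1.0 \times 10^{-3}~,
\ee
in the approximation of a soft pion and exact $U$ spin. The bag model value, $2 \times 10^{-3}$~\cite{clx}, satisfies this bound.

To summarize, in the limit of a heavy quark and of a large number of colors the leading operator for the scattering $cs \to cd$ factorizes in heavy baryons [Eq.(\ref{fact})]. The weak mixing of $\Xi_c$ with $\Sigma_c$ is then a known multiple of the matrix element measured by the lifetimes of the charmed hyperons. In the same limit the spectator amplitude has the sign opposite to that of the non-spectator one [Eq.(\ref{ressp})]. The lower bound on the rate of $\Xi_c \to \Lambda_c \pi$ is thereby replaced by the complete amplitude (\ref{full}), which accounts for the observed rate and predicts a positive asymmetry. The gain over the existing calculations of this rate is the absence of a quark model and of free parameters, rather than a smaller numerical error. The relation of Ref.~\cite{mv19} for the lifetimes of the $b$ hyperons is not affected (for their present status see Ref.~\cite{lpr}). A measurement of $\alpha$ would test the signs derived here and would determine $a_{ns}$ independently of the heavy quark expansion for the charm lifetimes.

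\end{document}
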